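# Optimal Truthful Auctions for Auto-bidders with Approximate Value Signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** An auctioneer sells positions to auto-bidders with return-on-spend constraints and knows each value up to a factor $\gamma\in(0,1)$. The best known welfare guarantee is $(1+\gamma)/2$, achieved by VCG with boosts and reserves. We beat it for every $\gamma$ and every number of bidders. We also determine exactly the best guarantee that a randomized truthful auction can give for all numbers of bidders, both for arbitrary bids and for uniform bidding. Under uniform bidding the optimum is $\frac12+\frac{1+o(1)}{\ln(1/\gamma)}$ as $\gamma\to0$, compared with the previous $\frac12+\frac\gamma2$.

## 1. Model and results

### 1.1 Model

There are $n$ bidders and finitely many position auctions. Auction $j$ has slot weights $\mathrm{pos}_{j,1}\ge \mathrm{pos}_{j,2}\ge\dots\ge0$, finitely many of them nonzero. Bidder $i$ values slot $k$ at $v_{ij}\mathrm{pos}_{j,k}$. The auctioneer sees signals $s_{ij}$ with
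$$s_{ij}\le v_{ij}\le Hs_{ij},\qquad H=1/\gamma .$$

An *auction rule* maps the bids, signals and slot weights of one auction to payments and a lottery over slot assignments. It is applied to each auction separately. Let $x_i$ be bidder $i$'s expected slot weight. The rule is *truthful* if $x_i$ is nondecreasing in her bid $b_i$ and her expected payment is $p_i=b_ix_i(b_i)-\int_0^{b_i}x_i$, as in Myerson [9].

We write Wel and Rev for expected total value and payment, and OPT for the maximum total value. A bid profile is *admissible* if each bidder's expected total payment is at most her expected total value, and the following condition holds.

- **Model G (general bids):** $b_{ij}\ge v_{ij}$ for all $i,j$.
- **Model U (uniform bids):** $b_{ij}=\alpha_iv_{ij}$ for multipliers $\alpha_i\ge1$.

In a truthful auction, raising a bid to the value never lowers a bidder's value or surplus. As in [3, 4], no equilibrium is assumed. Model U is the bidding model of [4], and model G allows non-uniform bids as in [3]. The *guarantee* of a rule is the infimum of Wel/OPT over instances and admissible profiles.

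### 1.2 Previous results

- Aggarwal, Badanidiyuru and Mehta [1] proved the tight ratio $1/2$ for second-price auctions without signals.
- Deng, Mao, Mirrokni and Zuo [4] proved $(c+1)/(c+2)$ for VCG with $c$-value-competitive boosts. Such boosts must be ordered exactly like the true values.
- Balseiro, Deng, Mao, Mirrokni and Zuo [3] replaced that requirement by $\gamma$-approximate signals. Boosts then give $1/(2-\gamma)$, which is $(c+1)/(c+2)$ at $c=\gamma/(1-\gamma)$. Boosts with reserves give **welfare ratio $(1+\gamma)/2$ and revenue ratio $\gamma$**.
- First-price auctions with signal reserves give $1/(2-\gamma)$ at equilibrium [5].
- Without signals, Mehta [8] showed that randomization gives about $0.527$ for two bidders, but that no anonymous truthful auction beats $1/2$ as $n\to\infty$.

To my knowledge, $(1+\gamma)/2$ is the best previous guarantee in this setting. The same threshold appears in recent hardness results for second-price auctions with signals [2].

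### 1.3 New results

Let $\Lambda$ be the unique root in $(\frac12,1)$ of
$$\bigl(\gamma+\Lambda(1-\gamma)\bigr)\bigl(1-\Lambda\gamma^{1-\Lambda}\bigr)=1-\Lambda, \tag{1}$$
and put $\rho_G=\gamma+\Lambda(1-\gamma)$.

For $\rho\in(\frac{1+\gamma}2,1)$, let $a>1/\rho$ be the unique solution of
$$2(\rho a-1)-(1+\rho)\ln(\rho a)=(1-\rho)\ln H. \tag{2}$$
Let $\rho_U$ be the largest such $\rho$ for which
$$\Bigl(\rho-\frac1a\Bigr)\Bigl(\frac{1-1/a}{1-\gamma}\Bigr)^{1/\rho}\le\frac{(1-\rho)^2}{\rho-\gamma}. \tag{3}$$
Section 3 shows that both constants are well defined.

**Theorem.** Fix $\gamma\in(0,1)$. Let $\rho^*=\rho_G$ in model G and $\rho^*=\rho_U$ in model U.

1. There is a truthful rule with guarantee at least $\rho^*$, for any number of bidders and any slot weights.
2. No truthful rule for $n$ bidders, anonymous or not, has guarantee above $\rho^*+1/n$. For $n\ge2$, no deterministic truthful rule has guarantee above $(1+\gamma)/2$.
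3. We have $\frac{1+\gamma}2<\rho_G\le\rho_U$. As $\gamma\to0$,
$$\rho_G=\frac12+(1+o(1))\frac{\sqrt\gamma}8,\qquad \rho_U=\frac12+\frac{1+o(1)}{\ln(1/\gamma)}.$$
4. The rule for model G also has $\mathrm{Rev}\ge\rho_G\gamma^{1-\Lambda}\,\mathrm{OPT}$, and $\rho_G\gamma^{1-\Lambda}>\gamma$.

The following values are rounded down. No proof depends on them.

| $\gamma$ | 0.01 | 0.1 | 0.25 | 0.5 | 0.75 |
|---|---|---|---|---|---|
| Boosts [3, 4] | .502 | .526 | .571 | .666 | .800 |
| Boosts and reserves [3] | .505 | .550 | .625 | .750 | .875 |
| **$\rho_G$** | .516 | .574 | .648 | .762 | .878 |
| **$\rho_U$** | .608 | .664 | .714 | .793 | .886 |

**Scope.** We strengthen the no-budget theorem of [4] and its successor in [3]. Budgets are not treated. The lower bounds hold in particular at every admissible equilibrium. The upper bounds concern all admissible profiles, and we do not claim them for equilibria alone.

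**Ideas used.** Combining value and payment in the analysis goes back to [1, 4]. Sharing an item between close bids, and a hard instance built from a crowd of nearly tied bidders, are from [8]. Randomly withholding an item to raise prices appears in [6]. Our pooling of low reserves is a form of ironing [9].

## 2. A one-bidder problem bounds every auction

Fix a target $\rho\in(\frac{1+\gamma}2,1)$ and put
$$\delta=2\rho-1,\qquad \eta=\frac{1-\rho}\rho,\qquad \Lambda=\frac{\rho-\gamma}{1-\gamma}\in(\tfrac12,\rho).$$
Note that $1-\eta=\delta/\rho$ and $1+\eta=1/\rho$. Define
$$\lambda(\alpha)=\begin{cases}0&1\le\alpha\le1/\rho,\\[2pt] \rho-\dfrac{1-\rho}{\alpha-1}&1/\rho\le\alpha\le H,\\[4pt] \Lambda&\alpha\ge H.\end{cases}$$
For $1\le\alpha\le H$,
$$\frac{1-\lambda(\alpha)}\alpha+\lambda(\alpha)\ge\rho,\quad\text{with equality if }\alpha\ge1/\rho. \tag{4}$$

A *curve* is a nondecreasing function $F:[1,\infty)\to[0,1]$. Write $\Phi(b)=\int_1^bF$ and $P(b)=bF(b)-\Phi(b)$. The function $P$ is nondecreasing.

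A *test* is a triple $(\alpha,v,\lambda)$ with $v\in[1,H]$, where:

- in model G, $\alpha=1$ and $\lambda=\Lambda$;
- in model U, $\alpha\in[1,H]$ and $\lambda=\lambda(\alpha)$.

A curve is *$\rho$-feasible* if every test satisfies
$$(1-\lambda)\,vF(\alpha v)+\lambda P(\alpha v)\ge\rho v. \tag{5}$$
Taking $\alpha=v=1$ shows that a feasible curve has $F\ge\rho$.

**Lemma 1.** If no curve is $\rho$-feasible, then every truthful rule for $n$ bidders has guarantee at most $\rho+1/n$.

*Proof.* We may assume that the guarantee exceeds $\rho$. All auctions below have one slot of weight 1.

In a *solo auction* for $i$, her signal is 1, and all other signals, values and bids are 0. Let $F_i(b)$ be her allocation at bid $b\ge1$. She pays at most $P_i(b)$. A single solo auction with value and bid 1 is admissible, so $F_i\ge\rho$.

The curve $F_i$ fails some test $(\alpha_i,v_i,\lambda_i)$. Put $W_i=v_iF_i(\alpha_iv_i)$ and $\sigma_i=W_i-P_i(\alpha_iv_i)$. Then
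$$0\le W_i-\rho v_i<\lambda_i\sigma_i ,$$
so $\lambda_i,\sigma_i>0$. Let $\mu_i=\alpha_i$ in model U and $\mu_i=H$ in model G. By (4), $1/\mu_i+\lambda_i(1-1/\mu_i)=\rho$.

In the *crowd auction*, all signals are 1 and all bids are $H$. Let $\xi_i$ be the winning probabilities, and choose a bidder $o$ with $\xi_o\le1/n$. In this auction give $o$ the value $H$ and each $i\ne o$ the value $H/\mu_i$.

Take $N$ crowd auctions. For each $i\neq o$, add $\lceil NH\xi_i(1-1/\mu_i)/\sigma_i\rceil$ solo auctions with value $v_i$ and bid $\alpha_iv_i$. Bidder $i$ pays at most $H\xi_i$ in a crowd auction, so her solo surplus covers her crowd deficit. Bidder $o$ bids her value. The profile is therefore admissible, and
$$\mathrm{Wel}-\rho\,\mathrm{OPT}\le NH\Bigl[\xi_o+\sum_{i\ne o}\xi_i\Bigl(\frac1{\mu_i}+\lambda_i\Bigl(1-\frac1{\mu_i}\Bigr)\Bigr)-\rho\Bigr]+O(1)\le NH\xi_o+O(1).$$
Since $\mathrm{OPT}\ge NH$, letting $N\to\infty$ proves the lemma. ∎

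For a deterministic rule with $n\ge2$, we can take $\xi_o=0$ in this proof. Also $F_i\ge\rho$ forces $F_i\equiv P_i\equiv1$. That curve fails the test with $v=H$ and $\lambda=\Lambda$, because $1-\Lambda+\Lambda\gamma=1+\gamma-\rho<\rho$. So the guarantee is at most $\rho$ for every $\rho>(1+\gamma)/2$. This proves the deterministic bound in part 2.

## 3. Solving the one-bidder problem

### 3.1 Model G

The tests say that $vF(v)-\Lambda\Phi(v)\ge\rho v$ on $[1,H]$. Integrating $(v^{-\Lambda}\Phi)'\ge\rho v^{-\Lambda}$ gives $\Phi(v)\ge\rho(v-v^\Lambda)/(1-\Lambda)$. Hence feasibility requires
$$1\ge F(H)\ge\rho\,\frac{1-\Lambda\gamma^{1-\Lambda}}{1-\Lambda}=\rho\Bigl(1+\Lambda\int_1^Ht^{\Lambda-2}\,dt\Bigr).$$
With $\rho=\gamma+\Lambda(1-\gamma)$, the last expression is strictly increasing in $\Lambda$. It equals $1-\frac12\sqrt\gamma(1-\sqrt\gamma)^2<1$ at $\Lambda=\frac12$, and $1+\ln H$ at $\Lambda=1$. Thus (1) has a unique root in $(\frac12,1)$, we have $\rho_G>(1+\gamma)/2$, and no larger $\rho$ is feasible.

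At $\rho=\rho_G$ all tests hold with equality for
$$F(b)=\rho\,\frac{1-\Lambda b^{\Lambda-1}}{1-\Lambda},\qquad \Phi(b)=\rho\,\frac{b-b^\Lambda}{1-\Lambda},\qquad P(b)=\rho b^\Lambda\qquad(1\le b\le H). \tag{6}$$
Here $F(1)=\rho$ and $F(H)=1$. Set $F=1$ beyond $H$.

For small $\gamma$, evaluating (1) at $0.6$ shows that its root satisfies $\Lambda<0.6$. Equation (1) reads $2\Lambda-1=\Lambda^2\gamma^{1-\Lambda}+O(\gamma)$. So $\Lambda-\frac12=O(\gamma^{0.4})$ and $\gamma^{1-\Lambda}\sim\sqrt\gamma$. This gives $\rho_G-\frac12\sim\sqrt\gamma/8$.

### 3.2 Model U

**Lemma 2.** A $\rho$-feasible curve exists in model U if and only if (3) holds. In that case $a\le1/\delta$.

*Proof.* The tests with $\alpha\le1/\rho$ amount to $F\ge\rho$. For the others, put $b=\alpha v$, $z=1-1/\alpha$ and $\psi(b)=\eta\Phi(b)/b$. By (4), test (5) is equivalent to
$$F(b)\ge\frac1\alpha+\frac{\lambda(\alpha)\Phi(b)}{\rho b}=\frac\psi\eta+(1-z)\Bigl(1-\frac\psi z\Bigr). \tag{7}$$
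Here $b\in[1/\rho,H^2]$ and $\max(1/\rho,b/H)\le\alpha\le\min(b,H)$. Let $Z(b)$ be the corresponding interval of $z$. A feasible curve satisfies
$$b\psi'\ge\eta\max_{z\in Z(b)}(1-z)(1-\psi/z)\quad\text{a.e.},\qquad\psi(1/\rho)\ge(1-\rho)^2. \tag{8}$$
The right side is continuous, and it is Lipschitz in $\psi$. By the ODE comparison principle, $\psi\ge\psi_*$, where $\psi_*$ solves (8) with equalities. Moreover, (7) at $\alpha=v=H$ and $F\le1$ give
$$\psi(H^2)\le\bar\psi:=\frac{(1-\rho)(1-\gamma)^2}{\rho-\gamma}<(1-\gamma)^2. \tag{9}$$

We now compute $\psi_*$. The function $(1-z)(1-\psi/z)$ is concave in $z$, with maximum at $z=\sqrt\psi$.

*Phase I.* For $\alpha\ge1/\rho$ define $V(\alpha)$ by
$$(1-\rho)\ln V(\alpha)=2(\rho\alpha-1)-(1+\rho)\ln(\rho\alpha).$$
This function increases strictly from 1 to infinity, and $V(a)=H$. For $\alpha\le\min(a,H)$, set $b=\alpha V(\alpha)$ and $\psi_*(b)=z^2$. Then $z\in Z(b)$, and
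$$\frac{d\ln b}{d\alpha}=\frac{2z}\eta,\qquad\frac{d\psi_*}{d\alpha}=\frac{2z}{\alpha^2}.$$
Thus $b\psi_*'=\eta(1-z)^2$, as required.

If $a\ge H$, then $\psi_*$ reaches $(1-\gamma)^2$ at some $b\le H^2$. Since $\Phi(b)/b$ is nondecreasing, (9) rules out a feasible curve. Inequality (3) also fails, since its left side is at least $\rho-\gamma>1-\rho$. So assume $a<H$.

*Phase II.* For $aH\le b\le H^2$, put $z=1-H/b$ and $z_1=1-1/a$. Set
$$\psi_*=(1-\rho)z+Kz^{-\eta},\qquad K=(\rho-1/a)z_1^{1/\rho}.$$
The ratio $\psi_*/z^2$ decreases from 1. So the maximum in (8) is attained at this $z$, the left endpoint of $Z(b)$. The equation becomes $d\psi_*/dz=\eta(1-\psi_*/z)$, which holds.

At $z=1-\gamma$, the condition $\psi_*(H^2)\le\bar\psi$ rearranges to (3). This proves necessity.

Conversely, assume (3). Define $F=\rho$ on $[1,1/\rho]$, $F=(b\psi_*/\eta)'$ on $[1/\rho,H^2]$, and $F=1$ beyond $H^2$. This function is continuous on $[1,H^2]$ and satisfies (7). It is nondecreasing and at most 1, for three reasons:

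- In Phase I, $F=z^2/\eta+(1-z)^2$, which increases from $\rho$ for $z\ge1-\rho$.
- In Phase II, $dF/dz=K(1+\eta)z^{-2-\eta}(1-z)\ge0$.
- By (3), $F(H^2)\le1$.

Finally, $z_1^2/\eta+(1-z_1)^2\le1$ gives $z_1\le2(1-\rho)$, that is, $a\le1/\delta$. ∎

The curve (6) has $F\ge\rho_G$ and satisfies (5) with $\lambda=\Lambda$ for every $\alpha\ge1$. By linearity it satisfies (5) for every $\lambda\in[0,\Lambda]$. So $\rho_G$ satisfies (3).

Whenever (3) holds, we can insert $\ln t\ge1-1/t$ and $a\le1/\delta$ into (2) to get
$$\delta\ln H\le(1-\rho)(1+2\rho)/\rho\le2. \tag{10}$$
Thus the values of $\rho$ satisfying (3) are bounded away from 1. By continuity there is a largest one, $\rho_U\ge\rho_G$, and it satisfies (3) with equality.

At $\rho_U$ the constructed curve has $F(H^2)=1$, so it is continuous everywhere. The test $\alpha=v=H$ is tight, and hence
$$P(H^2)=H\Bigl(1-\frac{1-\rho}\Lambda\Bigr)\le(1-\eta)H. \tag{11}$$

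As $\gamma\to0$, (10) gives $\rho_U\to\frac12$, and then (2) gives $a\sim\frac12\ln H$. Taking logarithms in the equality (3) gives $2\ln\frac{1+\delta}{1-\delta}=(4+o(1))/a$. So $\delta\sim2/\ln H$.

Together with Lemma 1, this proves parts 2 and 3 of the theorem.

## 4. The auction

From now on $\rho=\rho^*$, and $F$ is the corresponding curve from Section 3. It is continuous, starts at $\rho$, and reaches 1. View it as the distribution function of a random reserve, and define
$$R(q)=\min\{b\ge1:F(b)\ge q\},\qquad M(x)=\int_0^xR(q)\,dq .$$
Then $M$ is convex and Lipschitz on $[0,1]$, $M(x)=x$ for $x\le\rho$, and $M(F(b))=P(b)$.

In model G put $\theta=1$. In model U put
$$\theta=\begin{cases}1-\eta&\rho\ge2/3,\\ 2(1-\zeta)^2,\ \text{ where }\zeta=\sqrt{\eta/2}\in(\frac12,\frac1{\sqrt2})&\rho<2/3.\end{cases}$$
In model U we have
$$1-\eta\le\theta\le\rho. \tag{12}$$
In the first case this follows from $2-1/\rho\le\rho$. In the second, $\theta-(1-\eta)=(2\zeta-1)^2$ and $\theta<\frac12$.

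### The rule for $k$ slots of weight 1

1. Bidder $i$ is *active* if $b_i\ge s_i>0$. An active bidder gets two scores,
$$u_i=\min(b_i,Hs_i),\qquad \ell_i=\min\bigl(\max(\theta b_i,s_i),Hs_i\bigr).$$
They satisfy $\theta u_i\le\ell_i\le u_i$. Add $k+1$ dummy bidders with both scores 0.

2. Accept the $2k$ highest scores. Break ties by bidder index, with $u_i$ before $\ell_i$. Let $\nu_i\in\{0,\frac12,1\}$ be half the number of $i$'s accepted scores. Dummies and inactive bidders receive nothing.

3. If $\nu_i<1$, set $x_i=\nu_i$.

4. If $\nu_i=1$, measure money in units of $s_i$. Let $e$ and $\beta$ be the infimum bids at which at least one, respectively both, of her scores would be accepted. Set
$$\hat x=\max\{x\in[\tfrac12,1]:M(x)\le e/2+(x-\tfrac12)\beta\},\qquad x_i=\max(\hat x,F(b_i)).$$

We have $e\ge1$, $M(\frac12)=\frac12$, and $R\le\beta$ on $[0,F(\beta)]$. So $\hat x$ exists and $\hat x\ge F(\beta)$. It does not depend on $b_i$. Hence $x_i$ is nondecreasing in $b_i$, and we charge the truthful payment. Also $x_i\le\nu_i$, so $\sum_ix_i\le k$.

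In model G, $u_i=\ell_i$, so $\nu_i=\frac12$ never occurs.

### General slot weights

Let $x^{(k)}$ be the $k$-slot allocation and $\Delta_k=\mathrm{pos}_k-\mathrm{pos}_{k+1}$. Use $x=\sum_k\Delta_kx^{(k)}$, with the same combination of payments. This rule is truthful. For every set $S$ of bidders,
$$\sum_{i\in S}x_i\le\sum_k\Delta_k\min(k,|S|)=\sum_{h\le|S|}\mathrm{pos}_h .$$
A nonnegative vector with this property is a doubly substochastic matrix times $\mathrm{pos}$. Such a matrix is a convex combination of partial permutation matrices [7, Ch. 2]. So a lottery over slot assignments realizes $x$.

## 5. Welfare and revenue

Give bidder $i$ the weight $\lambda_i=\Lambda$ in model G and $\lambda_i=\lambda(\alpha_i)$ in model U. The weights are used only in the analysis. Her *contribution* in a $k$-slot auction is
$$C_i=(1-\lambda_i)v_ix_i+\lambda_ip_i .$$
Her weight is the same in all auctions, and her total payment is at most her total value. So Wel is at least the $\Delta_k$-weighted sum of all contributions over all auctions. Likewise, OPT is the $\Delta_k$-weighted sum of the $k$-slot optima. It therefore suffices to prove, for each $k$-slot auction, that
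$$\sum_iC_i\ge\rho\sum_{i\in O}v_i \tag{13}$$
for every set $O$ of at most $k$ bidders with positive values.

### 5.1 Individual contributions

Fix a real bidder with an accepted score. Drop her index and normalize her signal to 1. Put $w(\pi)=(1-\lambda)v+\lambda\pi$.

We have $u\le\mu v$, where $\mu=H$ in model G and $\mu=\min(\alpha,H)$ in model U. So (4) gives
$$w(\pi)\ge\rho\pi\qquad(0\le\pi\le u). \tag{14}$$

Let $y\ge y'$ be the $(2k-1)$-th and $2k$-th highest scores of the other bidders. Her first score is accepted when it beats $y'$, and her second when it beats $y$. Thus her first threshold is $e=\max(1,y')$.

Since $2k-1$ is odd, some other bidder has exactly one score among those top $2k-1$. That bidder's second score is at least $\theta y$ and at most $y'$. Hence
$$e\ge y'\ge\theta y. \tag{15}$$

We need one estimate on $M$, proved in Section 6.

**Lemma 3.** In model U, let $1/\theta\le\beta\le\min(H,1/(\rho\theta^2))$ and $d=\theta-1/(2\rho\beta)$. Then $0<d<\frac12$ and $M(\frac12+d)\le\frac12+d\beta$.

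**Lemma 4.** If $\nu=1$, then $C\ge\rho\max(v,y)$.

*Proof.* The truthful payment charges each unit of probability its threshold bid. Since $\hat x\ge F(\beta)$, this gives
$$p=e/2+(\hat x-\tfrac12)\beta+M(x)-M(\hat x)\ge M(x)\ge P(b).$$
Also $x\ge F(b)$. Feasibility (5) and the monotonicity of $F$ and $P$ give $C\ge\rho v$.

It remains to prove $C\ge\rho y$ when $y>1$. In that case $y\le u\le H$, $\beta=y/\theta$, and
$$C\ge\tfrac12w(e)+(\hat x-\tfrac12)w(\beta). \tag{16}$$
By (15), $(e+\beta)/2\ge(\theta+1/\theta)y/2\ge y$. If $\hat x=1$, then $C\ge w(y)\ge\rho y$ by (14). So assume $\hat x<1$.

*Model G.* Here $e=\beta=y$ and $M(\hat x)=y\hat x$. Write $\hat x=F(t)$ with $y\le t<H$. Then $\hat x(t-y)=\Phi(t)>0$.

The quotient $(t-t^\Lambda)/(1-\Lambda)$ increases with $\Lambda$, by convexity of $\Lambda\mapsto t^\Lambda$. So (6) gives $\Phi(t)\ge2\rho(t-\sqrt t)$. Moreover,
$$(1+y)(t-\sqrt t)-y(t-y)=t-(1+y)\sqrt t+y^2\ge(\sqrt t-y)^2\ge0 .$$
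Therefore $\hat x\ge2\rho y/(1+y)$. Since $v\ge1$ and $\Lambda\ge\frac12$, we have $w(y)\ge(1+y)/2$. Thus $C\ge\hat xw(y)\ge\rho y$.

*Model U.* If $\beta>H$, then (11) and (12) give $M(1)\le\theta H<y\le(e+\beta)/2$, which forces $\hat x=1$. Hence $\beta\le H$, and so $e\le\beta\le u$.

Apply Lemma 3 to $\beta'=\min(\beta,1/(\rho\theta^2))$, with $d=\theta-1/(2\rho\beta')$. It gives $\hat x\ge\frac12+d$. By (14),
$$(\hat x-\tfrac12)w(\beta)\ge\rho\beta d=\rho y-\tfrac12\max(1,\rho\theta y).$$
Finally, $w(e)\ge1$ because $v,e\ge1$, and $w(e)\ge\rho\theta y$ by (14) and (15). Substituting in (16) gives $C\ge\rho y$. ∎

**Lemma 5.** In model U, if $\nu=\frac12$ and $\ell\le L\le y$, then $C\ge\rho(v-L/2)$.

*Proof.* We have $C=w(e)/2$ and $e\ge\theta L$. So it suffices to show
$$(1-\lambda)v+\lambda\theta L+\rho L\ge2\rho v .$$
Note that $L\ge\ell\ge\min(\theta\alpha,1)v$.

If $\theta\alpha\ge1$, then $L\ge v$, and the claim follows from $\lambda(1-\theta)\le\rho\eta=1-\rho$.

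If $\theta\alpha<1$, it suffices to show $\lambda\le\rho\theta\alpha-\delta$. This holds when $\lambda=0$, by (12). Otherwise put $h=\alpha-1$, so that $\lambda\le\rho-(1-\rho)/h$. It is then enough that
$$\theta h^2+(\theta-2+\eta)h+\eta\ge0 .$$
For $\rho<2/3$, the left side is $2((1-\zeta)h-\zeta)^2$. For $\rho\ge2/3$, it is $(1-h)(\eta-\theta h)$, and $h<1/\theta-1=\eta/\theta\le1$. ∎

### 5.2 Proof of (13)

Return to common units. Let $\tau\ge\tau'$ be the two highest rejected scores. Put $L=\tau$ if the score $\tau$ belongs to a bidder in $O$, and $L=\tau'$ otherwise. Every accepted score is at least $L$, and every rejected score of a bidder in $O$ is at most $L$. We claim that
$$C_i\ge\rho\nu_iL\quad(i\notin O),\qquad C_i\ge\rho\bigl(v_i-(1-\nu_i)L\bigr)\quad(i\in O). \tag{17}$$

If a dummy has an accepted score, then $L=0$, so (17) holds for dummies. For real bidders there are four cases.

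- **$\nu_i=1$.** Her $y$ equals $\tau\ge L$. Apply Lemma 4.
- **$\nu_i=0$.** Here $C_i=0$. If $i\in O$, she is active and $v_i\le u_i\le L$.
- **$\nu_i=\frac12$ and $i\in O$.** Her $y$ is an accepted score, so $\ell_i\le L\le y$. Apply Lemma 5.
- **$\nu_i=\frac12$ and $i\notin O$.** Her $y'$ is the highest rejected score of the others. By the choice of $L$, it is at least $L$. So $C_i=w(e)/2\ge w(L)/2\ge\rho L/2$ by (14).

Summing (17) and using $\sum_i\nu_i=k\ge|O|$ proves (13). This proves part 1, given Lemma 3.

### 5.3 Revenue in model G

Normalize a winner's signal to 1. By (6), she pays at least $P(v)=\rho v^\Lambda\ge\rho\gamma^{1-\Lambda}v$. She also pays at least $\hat x\beta\ge\rho y$. The argument of Section 5.2 therefore applies with payments in place of contributions and $\rho\gamma^{1-\Lambda}$ in place of $\rho$.

By the weighted AM–GM inequality, $\rho=\Lambda+(1-\Lambda)\gamma\ge\gamma^{1-\Lambda}$. Hence $\rho\gamma^{1-\Lambda}\ge\gamma^{2-2\Lambda}>\gamma$. This proves part 4.

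## 6. Proof of Lemma 3

On the stated range, $0<\theta\delta/(2\rho)\le d\le\theta-\theta^2/2<\frac12$. Regard
$$X=\tfrac12+d=\tfrac12+\theta-\frac1{2\rho\beta},\qquad Q=\tfrac12+d\beta=\theta\beta-\frac\eta2$$
as functions of $\beta$. Whenever $X\le\rho$, we have $M(X)=X<Q$. This applies at $\beta=1/\theta$, because $\theta\le\rho$.

Suppose $M(X)>Q$ at some point of the range. Let $\beta$ now denote the last zero of $M(X)-Q$ before that point. At this zero $X>\rho$, and the right derivative of $M(X)-Q$ is nonnegative. Therefore
$$M'_+(X)\ge A\beta,\qquad\text{where } A:=2\rho\theta\beta\in[2\rho,\,2/\theta].$$

If $F(b)>X$, then $M'_+(X)\le b$. By continuity of $F$, it follows that $F(b)\le X$ and $P(b)\le Q$ for all $b\le A\beta$.

Insert these bounds in (5) and multiply by $(\alpha-1)/(\rho\alpha v)$. For all $\alpha\in[1/\rho,H]$ and $v\in[1,H]$ with $\alpha v\le A\beta$, we obtain
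$$D(\alpha,v):=\eta X+\Bigl(1-\frac1{\rho\alpha}\Bigr)\frac Qv-\Bigl(1-\frac1\alpha\Bigr)\ge0 .$$
We will exhibit such a pair with $D<0$. We use the identities $X=\frac12+\theta(1-1/A)$ and $Q/\beta=\theta(1-(1-\rho)/A)$. With $z=1-1/A$, they give
$$D(A,\beta)=g(z):=\frac\eta2+\theta\bigl(\eta z^2+(2-\rho)z-(1-\rho)\bigr)-z .$$
The function $g$ is a convex quadratic.

**Case 1: $\rho\ge3/4$.** Here $A=2\delta\beta\ge\beta\ge1/\rho$, so $\alpha=v=\beta$ is allowed. Substituting $\theta=1-\eta$ gives
$$D(\beta,\beta)=-\eta(1-X)(1-1/\beta)<0 .$$

**Case 2: $2/3\le\rho<3/4$.** Here $A=2\delta\beta\le\beta\le H$. From $X>\rho$ we get $z>\rho/2\ge1-\rho$. So $A>1/\rho$, and $(A,\beta)$ is allowed. Also $z\le1-\theta/2=1/(2\rho)\le3/4$.

In this case $g(z)/\eta=\theta z^2-(1-\delta)z+\frac12-\delta$, and
$$\frac{g(\rho/2)}\eta=\frac{(3\rho-2)(2\rho-3)}4\le0,\qquad \frac{g(3/4)}\eta=-\frac{(3-4\rho)(3-2\rho)}{16\rho}<0 .$$
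By convexity, $g(z)<0$.

**Case 3: $\rho<2/3$.** Put $a_0=1/(1-\zeta)$ and $\kappa=2\zeta(1-\zeta)$. Then
$$1/\rho<2<a_0<a_0^2/2=1/\theta\le\beta,\qquad 1<A\le\beta .$$
With $B=1/A$, substitution of $\eta=2\zeta^2$ and $\theta=2(1-\zeta)^2$ gives
$$D(a_0,A\beta/a_0)=\kappa\Bigl[(1-2\kappa)\bigl(B-\tfrac12\bigr)-(1-\kappa)(1-\rho)B^2\Bigr]. \tag{18}$$
The right side is negative for every $B>0$. Indeed,
$$0\le1-2\kappa=(2\zeta-1)^2<\tfrac15,\qquad B-\tfrac12\le \tfrac12B^2,\qquad(1-\kappa)(1-\rho)\ge\tfrac16 .$$

If $A\le a_0$, the pair in (18) is allowed, and we are done.

If $A>a_0$, the pair $(A,\beta)$ is allowed and $\zeta<z<1$. The value $g(\zeta)$ equals the right side of (18) at $B=1/a_0$, so it is negative. Also
$$g(1)=-(1-\zeta)(2\zeta-1)(2\zeta^2-\zeta+1)<0 .$$
By convexity, $g(z)<0$.

Each case contradicts $D\ge0$. This proves Lemma 3 and completes the proof of the theorem. ∎
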